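# Horn inequalities for quivers from one rank lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldoni, Vergne and Walter gave a Horn-type recursion for the Schubert positions of subrepresentations of a general quiver representation, and used it to describe the cone of highest weights of the representation space. We give a short, self-contained proof of their theorem, together with saturation. The recursion and the description of the cone are two instances of one lemma of linear algebra. The proof uses no Harder–Narasimhan argument, no geometric invariant theory and no earlier result on quivers.

## 1. Introduction

### The theorem

Let $Q$ be a finite quiver. A *space* is a finite-dimensional complex vector space $U=\bigoplus_x U_x$ graded by the vertices of $Q$. Subspaces, and maps between spaces, are always graded. Put
$$H(U,W)=\bigoplus_{a:x\to y}\operatorname{Hom}(U_x,W_y),\qquad H(U)=H(U,U).$$
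Maps are composed with such tuples arrow by arrow: $(\varphi v)_a=\varphi_yv_a$ and $(v\varphi)_a=v_a\varphi_x$. For $v\in H(U)$, a subspace $S\subseteq U$ is *$v$-invariant* if $v_aS_x\subseteq S_y$ for all arrows $a:x\to y$. Topological terms refer to the Zariski topology.

Let $J=\bigsqcup_xJ_x$, where each $J_x$ is a finite linearly ordered set. We write $i<j$ only for elements of the same $J_x$. For $K\subseteq J$, let $V_K$ be the space with basis $(e_k)_{k\in K}$. Let $B$ be the group of upper triangular automorphisms of $V_J$. By echelon form, every subspace of $V_J$ lies in the Schubert cell $B\cdot V_K$ for exactly one $K$, called its *position*.

Write $K\subseteq_QJ$ if every $v\in H(V_J)$ has an invariant subspace in the closure of this cell. Put
$$\operatorname{eul}(K,J)=\#\{(j,k)\in (J\setminus K)\times K: j<k\}-\sum_{a:x\to y}|K_x|\,|J_y\setminus K_y|.$$
This is the number $\operatorname{eul}_Q(\mathcal K,\mathcal J/\mathcal K)$ of [1].

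The set $\operatorname{Horn}(J)$ is defined recursively. It contains $J$. It contains $K\subsetneq J$ if and only if

- $\operatorname{eul}(K,J)\ge0$, and
- $\operatorname{eul}(L,J)\ge0$ for all $L\in\operatorname{Horn}(K)$ with $L\ne K$ and $\operatorname{eul}(L,K)=0$.

For $\lambda\in\mathbb R^J$ put $\lambda(K)=\sum_{k\in K}\lambda_k$. Call $\lambda$ *dominant* if $\lambda_i\ge\lambda_j$ whenever $i<j$. Call $\lambda\in\mathbb Z^J$ a *highest weight* if some nonzero polynomial $f$ on $H(V_J)$ satisfies
$$f(b^{-1}vb)=\prod_{j\in J}b_{jj}^{\lambda_j}\cdot f(v)\qquad(b\in B).\tag{1}$$
Highest weights are dominant. The convex cone they generate is the Mumford cone $\operatorname{Cone}(J)$.

**Theorem 1** ([1, Theorem 4.3], [2]). *Let $Q$ have no oriented cycles.*

**(I)** *$K\subseteq_QJ$ if and only if $K\in\operatorname{Horn}(J)$.*

**(II)** *For dominant $\lambda\in\mathbb R^J$ the following are equivalent:*

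- *(a) $\lambda\in\operatorname{Cone}(J)$;*
- *(b) $\lambda(J)=0$, and $\lambda(K)\le0$ for all $K\in\operatorname{Horn}(J)$;*
- *(c) $\lambda(J)=0$, and $\lambda(K)\le0$ for all $K\in\operatorname{Horn}(J)$ with $\operatorname{eul}(K,J)=0$.*

*Moreover, every integral point of $\operatorname{Cone}(J)$ is a highest weight (saturation).*

### Previous proofs

The theorem contains Horn's conjecture, proved by Klyachko [10] and Knutson–Tao [11]. Derksen–Weyman [8] and Crawley-Boevey–Geiss [7] reproved the conjecture using Schofield's theory [13, 14]. Belkale [4] gave a geometric proof, which Sherman [15] simplified; see also [5].

Parts (I) and (II) were announced in [1]. They were proved in [2], which adds saturation and allows oriented cycles. That is the simplest complete proof I know. It has four components:

1. a filtered version of Schofield's computation of generic $\operatorname{Ext}$;
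2. a Harder–Narasimhan slope argument, which reduces the recursion to the sets with $\operatorname{eul}=0$;
3. Ressayre's theorem [12] from geometric invariant theory, which gives the cone;
4. the Derksen–Weyman theorem for an augmented quiver, which gives saturation.

Bertozzi and Reineke [6] give a concise description of the moment map image, starting from theorems of Schofield and King. Their recursion does not contain the reduction to $\operatorname{eul}=0$. The Derksen–Weyman theorem is revisited in [3].

### What is new

The contribution is the proof. Proposition 2 below and its direct consequences replace all four components.

- We keep Schofield's idea of passing to the kernel of a homomorphism, also used in [2, 4, 15]. Those proofs take a general homomorphism and count the dimensions of parameter spaces. Here any nonzero homomorphism works, and the count is replaced by perturbing a matrix of maximal rank, a classical device (cf. Flanders [9]).
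- The same induction shows that the subspace it produces is unique in its position. This gives $\operatorname{eul}=0$ at once, so the slope argument disappears.
- The lemma applies directly to every dominant integral $\lambda$ satisfying (c). It shows that a determinant of Schofield's type [13], used as in [7, 8], is a nonzero polynomial of weight exactly $\lambda$. This removes components 3 and 4.

Besides linear algebra and the basic properties of the Zariski topology, we use two textbook facts.

- **(G1)** A polynomial map $\mathbb C^m\to\mathbb C^n$ has dense image if and only if its differential is surjective somewhere. Its nonempty fibres have dimension at least $m-n$.
- **(G2)** If $Y$ is a projective variety, the projection $X\times Y\to X$ is closed.

Sections 2–4 contain the whole proof. Section 5 removes the hypothesis on cycles and derives the "Horn property" of [1].

## 2. The rank lemma

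A *target* for $J$ is a space $W$ together with linear subspaces $F_j\subseteq W_x$ for $j\in J_x$, such that $F_i\subseteq F_j$ whenever $i<j$. Its *weight* $\omega\in\mathbb Z^J$ is
$$\omega_j=d_x-\dim F_j\quad(j\in J_x),\qquad\text{where } d_x=\sum_{a:x\to y}\dim W_y .$$
If a subspace $U\subseteq V_J$ has position $L$, we call $\omega(U):=\omega(L)$ its weight.

Fix a target, and let
$$A=\{\varphi:V_J\to W\ :\ \varphi(e_j)\in F_j\text{ for all }j\}.$$
For a subspace $U\subseteq V_J$, let $A_U$ be the set of restrictions to $U$ of elements of $A$. For $v\in H(U)$ and $w\in H(W)$ define
$$\delta_{v,w}:A_U\to H(U,W),\qquad \varphi\mapsto\varphi v-w\varphi .$$
Write $\operatorname{cork}$ for the dimension of the cokernel, and put
$$c(U)=\min_{v,w}\operatorname{cork}\delta_{v,w}.$$

**Change of basis.** Since the $F_j$ are nested, $Ab=A$ for $b\in B$. If $U=bV_L$, composition with $b$ therefore identifies $A_U$ with $A_{V_L}$, and
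$$\delta_{b^{-1}vb,\,w}(\varphi b)=\delta_{v,w}(\varphi)\,b.\tag{2}$$
This has two consequences.

First, $\dim H(U,W)-\dim A_U=\omega(U)$, because this is clear for $U=V_L$.

Second, there is a single $w$ such that, for every $U$, the minimum $c(U)$ is attained at some pair $(v,w)$. Indeed, by (2) it suffices to treat the finitely many subspaces $V_L$, and each of them admits a nonempty open set of such $w$. **Fix such a $w$.** For every $U$, the equality $\operatorname{cork}\delta_{v,w}=c(U)$ then holds on a dense open set of $v\in H(U)$.

**Restriction.** Let $S\subseteq U$ be $v$-invariant. The restriction map $H(U,W)\to H(S,W)$ is surjective, and it carries $\operatorname{im}\delta_{v,w}$ onto $\operatorname{im}\delta_{v|_S,w}$. Hence
$$\operatorname{cork}\delta_{v,w}\ \ge\ \operatorname{cork}\delta_{v|_S,w}\ =\ \omega(S)+\dim\ker\delta_{v|_S,w}.\tag{3}$$
Equality holds if every element of $H(U,W)$ that vanishes on $S$ lies in $\operatorname{im}\delta_{v,w}$.

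Call a $v$-invariant subspace *solitary* if no other $v$-invariant subspace has the same dimension and the same weight.

**Proposition 2.** *For every subspace $U\subseteq V_J$, the set of $v\in H(U)$ that have a solitary subspace of weight $c(U)$ is dense.*

*Proof.* We use induction on $\dim U$. Put $c=c(U)$, and let $O\subseteq H(U)$ be a nonempty open set. We must find a suitable $v$ in $O$. After shrinking $O$, we may assume that $\operatorname{cork}\delta_{v,w}=c$ for all $v\in O$.

Pick $v_0\in O$. If $\delta_{v_0,w}$ is injective, then $\omega(U)=c$, and $U$ itself is the required subspace. Otherwise choose any nonzero $\varphi\in\ker\delta_{v_0,w}$, and put
$$T=\ker\varphi\subsetneq U,\qquad X=\{v\in H(U):\varphi v=w\varphi\}=v_0+H(U,T).$$
Every $v\in X$ leaves $T$ invariant. The restriction map $X\to H(T)$ is affine-linear and surjective, so it maps $X\cap O$ onto a nonempty open set $O'\subseteq H(T)$. We make two claims about each $v\in X\cap O$.

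*Claim 1: $\operatorname{cork}\delta_{v|_T,w}=c$.*

Let $h\in H(U,W)$ vanish on $T$. By the equality case of (3), it suffices to show that $h\in\operatorname{im}\delta_{v,w}$. Since $T=\ker\varphi$, we can write $h=w'\varphi$ with $w'\in H(W)$. Put $\delta_t=\delta_{v,\,w-tw'}$, so that $\delta_t(\varphi)=th$. Choose $\psi_1,\dots,\psi_r$ such that the $\delta_0(\psi_i)$ form a basis of $\operatorname{im}\delta_0$.

Suppose $h\notin\operatorname{im}\delta_0$. Then the vectors
$$h,\ \delta_t(\psi_1),\ \dots,\ \delta_t(\psi_r)$$
are independent for $t=0$, and hence for some $t\ne0$. For this $t$ they all lie in $\operatorname{im}\delta_t$. So $\operatorname{cork}\delta_t<c$, contrary to the definition of $c$.

*Claim 2: every $v$-invariant subspace $S\subseteq U$ of weight $c$ lies in $T$.*

By (3), the map $\delta_{v|_S,w}$ is injective. It kills $\varphi|_S$, so $\varphi|_S=0$.

Claim 1 holds throughout the nonempty open set $O'$, so $c(T)=c$ by the choice of $w$. By induction, there is $v\in X\cap O$ such that $v|_T$ has a solitary subspace of weight $c$. By Claim 2, this subspace is also solitary for $v$. $\square$

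## 3. Schubert cells

Let $K\subseteq J$. The *tangent target* is the following target for $K$:
$$W=V_{J\setminus K},\qquad F_k=\operatorname{span}\{e_j: j\in J\setminus K,\ j<k\}.$$
Splitting $J\setminus L$ into $K\setminus L$ and $J\setminus K$ in the definition of $\operatorname{eul}(L,J)$ shows that its weight satisfies
$$\omega(L)=\operatorname{eul}(L,K)-\operatorname{eul}(L,J)\qquad(L\subseteq K).\tag{4}$$
The next lemma is the standard tangent space criterion (cf. [4, 14]), in coordinates.

**Lemma 3.** *(a) The following are equivalent:*

- *(i) $K\subseteq_QJ$;*
- *(ii) a dense set of elements of $H(V_J)$ have an invariant subspace of position $K$;*
- *(iii) $c(V_K)=0$ for the tangent target.*

*(b) Suppose that each $v$ in a dense subset of $H(V_J)$ has an invariant subspace $S_v$ that is the only $v$-invariant subspace of its position. Then the position $K$ of some $S_v$ satisfies $K\subseteq_QJ$ and $\operatorname{eul}(K,J)=0$.*

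*Proof.* (a) The pairs $(v,S)$ with $S\in\overline{B\cdot V_K}$ and $S$ invariant under $v$ form a vector bundle over $\overline{B\cdot V_K}$. Its part over the cell is dense in it, and its image in $H(V_J)$ is closed by (G2). So (i) and (ii) are equivalent.

Now use the tangent target. By echelon form, the subspaces of position $K$ in $V_J=V_K\oplus W$ are exactly the graphs of the maps $\varphi\in A$. Write an element of $H(V_J)$ in blocks as $\left(\begin{smallmatrix}v&r\\ s&w\end{smallmatrix}\right)$. It leaves the graph of $\varphi$ invariant if and only if $s+w\varphi=\varphi(v+r\varphi)$. Its invariant subspaces of position $K$ therefore correspond bijectively to its preimages under the polynomial map
$$\pi:(\varphi,v,w,r)\longmapsto\begin{pmatrix}v&r\\ \varphi v-w\varphi+\varphi r\varphi&w\end{pmatrix}.$$
The derivative of the lower left block with respect to $\varphi$ is $\delta_{v+r\varphi,\;w-\varphi r}$, and the other blocks are free coordinates. So $d\pi$ is surjective somewhere if and only if some $\delta_{v,w}$ is surjective. By (G1), (ii) and (iii) are equivalent.

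(b) There are finitely many positions, so one position $K$ occurs for a dense set of $v$. Then $K\subseteq_QJ$ by (a). The corresponding map $\pi$ has dense image and has a one-point fibre. By (G1), its domain and codomain have equal dimension. The difference of these dimensions is $\dim A-\dim H(V_K,W)=\operatorname{eul}(K,J)$. $\square$

**Corollary 4.** *For every target for $J$, with weight $\omega$,*
$$c(V_J)=\max\{\omega(L): L\subseteq_QJ,\ \operatorname{eul}(L,J)=0\}.$$

*Proof.* Let $L\subseteq_QJ$, and fix $w$ as in Section 2. By Lemma 3(a), some $v$ with $\operatorname{cork}\delta_{v,w}=c(V_J)$ has an invariant subspace of position $L$. Then (3) gives $\omega(L)\le c(V_J)$.

A solitary subspace is the only invariant subspace of its position. So Proposition 2 and Lemma 3(b) give $L\subseteq_QJ$ with $\operatorname{eul}(L,J)=0$ and $\omega(L)=c(V_J)$. $\square$

## 4. Proof of Theorem 1

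**Part (I).** Apply Corollary 4 to $K$ and its tangent target. By Lemma 3(a) and (4),
$$K\subseteq_QJ\iff \operatorname{eul}(L,J)\ge0\ \text{ for all } L\subseteq_QK\text{ with }\operatorname{eul}(L,K)=0 .$$
The set $L=K$ is always among those tested. If $K\ne J$, induction on $|J|$ lets us replace $L\subseteq_QK$ by $L\in\operatorname{Horn}(K)$. The right side then becomes the definition of $K\in\operatorname{Horn}(J)$. The case $K=J$ is trivial.

**Part (II), (a) ⇒ (b).** It suffices to treat a highest weight $\lambda$, with $f$ as in (1). Let $K\in\operatorname{Horn}(J)$. By (I) and Lemma 3(a), some $v$ with $f(v)\neq0$ has an invariant subspace of position $K$. After conjugating $v$ by an element of $B$, we may assume that this subspace is $V_K$.

Let $b_t$ act as $t^{-1}$ on $V_K$ and as $1$ on $V_{J\setminus K}$. The lower left block of $v$ is zero, so $b_t^{-1}vb_t$ is obtained from $v$ by multiplying the upper right block by $t$. Hence
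$$t^{-\lambda(K)}f(v)=f(b_t^{-1}vb_t)$$
is a polynomial in $t$, and $\lambda(K)\le0$. For $K=J$ this polynomial is constant, so $\lambda(J)=0$.

**(b) ⇒ (c)** is trivial.

**(c) ⇒ (a), and saturation.** Dominance and (c) define a rational polyhedral cone, which is generated by its integral points. So it suffices to show that every dominant integral $\lambda$ satisfying (c) is a highest weight.

If $x$ is a sink and $J_x\neq\emptyset$, then $K=\{\min J_x\}$ has $\operatorname{eul}(K,J)=0$, and $V_K$ is invariant under every $v$. By (I), (c) and dominance, $\lambda_j\le0$ for all $j\in J_x$.

*Step 1: every dominant integral $\lambda$ that is nonpositive at the sinks is the weight of a target.*

Choose an integer $N\ge\max_j|\lambda_j|$. Since $Q$ has no oriented cycles, we can define $\dim W_x=d_x+N$ recursively, starting at the sinks. At a sink, $d_x=0$ and $\lambda_j\le0$. At any other vertex, $d_x\ge N$. In both cases
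$$0\le d_x-\lambda_j\le\dim W_x\qquad(j\in J_x).$$
The numbers $d_x-\lambda_j$ increase weakly with $j$, so we can choose nested subspaces $F_j\subseteq W_x$ of these dimensions. This target has weight $\lambda$.

*Step 2: the determinant.*

By (c), (I) and Corollary 4, this target has $c(V_J)=0$. Also $\dim H(V_J,W)-\dim A=\lambda(J)=0$. So, after fixing bases and a suitable $w$,
$$f(v)=\det\delta_{v,w}$$
is a nonzero polynomial on $H(V_J)$. Composition with $b\in B$ has determinant $\prod_jb_{jj}^{\dim F_j}$ on $A$, and determinant $\prod_x\prod_{j\in J_x}b_{jj}^{d_x}$ on $H(V_J,W)$. Taking determinants in (2) gives (1). $\blacksquare$

## 5. Two complements

### Oriented cycles

Theorem 1 holds for every finite quiver, as in [2]. The absence of cycles was used only in Step 1. So let $Q$ be arbitrary, and let $\lambda$ be dominant, integral and satisfy (c). We use the standard device of splitting the vertices.

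Let $\widehat Q$ have two vertices $x',x''$ and an arrow $x'\to x''$ for each vertex $x$ of $Q$, and an arrow $x'\to y''$ for each arrow $x\to y$. It has no oriented cycles. Put a copy of $J_x$ at both $x'$ and $x''$. A representation of $\widehat Q$ is then a pair $(u,v)$, with $u:V_J\to V_J$ and $v\in H(V_J)$.

Fix an integer $M>\sum_j|\lambda_j|$. Step 1 gives a target for $\widehat Q$ whose weight is $\lambda_j+M$ on the first copy of $J$ and $-M$ on the second. Let $c$ be its minimal corank.

Suppose $c>0$. By Proposition 2, a dense set of pairs $(u,v)$ with $u$ invertible have a solitary subspace $(S',S'')$ of weight
$$\lambda(S')-M(\dim S''-\dim S')=c>0 .$$
Since $uS'\subseteq S''$, the choice of $M$ forces $S''=uS'$ and $\lambda(S')=c$. A pair $(S,uS)$ is invariant exactly when $S$ is invariant under $u^{-1}v$. Thus $S'$ is the only $u^{-1}v$-invariant subspace of its position. The resulting elements $u^{-1}v$ are dense in $H(V_J)$. Lemma 3(b) now gives $K\subseteq_QJ$ with $\operatorname{eul}(K,J)=0$ and $\lambda(K)>0$, contrary to (c).

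So $c=0$, and the determinant of Step 2 is a nonzero polynomial $f(u,v)$. At each vertex $x''$ the subspaces $F_j$ coincide. Hence (2) applies to every automorphism of the second copy of $V_J$, and gives
$$f(1,u^{-1}v)=(\det u)^{-M}f(u,v).$$
Therefore $v\mapsto f(1,v)$ is nonzero. Letting the same $b\in B$ act on both copies shows that it satisfies (1) with weight $(\lambda+M)-M=\lambda$. $\square$

### The Horn property

We translate Definitions 1.5 and 1.6 of [1] into our notation, for $Q$ without oriented cycles. Let $\Gamma$ be the graph on $J$ that joins $i\in J_x$ to $j\in J_y$ whenever there is an arrow between $x$ and $y$. Its edges correspond to the weights of $H(V_J)$. We work in the hyperplane $\lambda(J)=0$. We assume, as the notion of admissibility in [1] implicitly does, that the weights span this hyperplane, that is, that $\Gamma$ is connected.

The admissible elements then correspond to the sets $K$ such that $K$ and $J\setminus K$ are nonempty and connected in $\Gamma$. Such a set is a *Horn element* if $\operatorname{eul}(K,J)=0$ and
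$$\kappa\in\operatorname{Cone}(K)\times\operatorname{Cone}(J\setminus K).$$
Here $\kappa$ is the sum of the torus weights of $A$ minus the sum of those of $H(V_K,W)$, for the tangent target. Its $K$-component is $\omega$. The *Horn property* says that the inequalities $\lambda(K)\le0$ for Horn elements $K$ cut out $\operatorname{Cone}(J)$ among dominant $\lambda$ in the hyperplane.

Let $\operatorname{eul}(K,J)=0$. If $K\subseteq_QJ$, then $\det\delta_{v,w}$ is a nonzero Borel semi-invariant in $(v,w)$ of weight $\kappa$, so $\kappa$ lies in the product of cones. Conversely, if $\omega\in\operatorname{Cone}(K)$, then $c(V_K)=0$ by Theorem 1 and Corollary 4, so $K\subseteq_QJ$. The Horn elements are thus the admissible sets among those in (c). It remains to show that these suffice.

Let $\lambda$ be dominant with $\lambda(J)=0$, and suppose that it violates (c). Among the sets $K$ in (c) with $\lambda(K)>0$, choose one with the fewest edges to its complement. Suppose that $K$ is disconnected, and take a component $L$ with $\lambda(L)>0$. If $L$ and another component both meet some $K_x$, then all points of $K_x$ are isolated in $K$; in that case replace $L$ by $\{\min K_x\}$. Now $\lambda(L)>0$ and $\operatorname{eul}(L,K)=0$.

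For each component $C$ of $K$, the subspace $V_C$ is invariant under all of $H(V_K)$, so $\omega(C)\le c(V_K)=0$ by (3). These numbers sum to $\omega(K)=0$. Hence $\omega(L)=0$, and $\operatorname{eul}(L,J)=0$ by (4). Also $L\subseteq_QJ$, because a representation that preserves $bV_K$ preserves $bV_L$. Since $\Gamma$ is connected, $L$ has fewer edges to its complement than $K$ has. This is a contradiction, so $K$ is connected.

Passing to dual spaces and annihilators reverses the arrows and the orders, and replaces $(K,\lambda)$ by $(J\setminus K,-\lambda)$. It preserves all the conditions above, so $J\setminus K$ is connected too. Thus $K$ is a Horn element whose inequality $\lambda$ violates. $\square$
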